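\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\eps}{\epsilon}
\newcommand{\sse}{\subseteq}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Algorithmic Persuasion with and without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well private persuasion can be approximated when there are $n$ receivers with binary actions and no externalities, many states of nature, and a submodular sender objective. For monotone objectives, Dughmi and Xu obtained a $1-1/e$ fraction of the optimum, less an additive $\eps$. We remove the additive loss, and then the assumption of monotonicity.

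First, we show that approximate persuasion is equivalent to answering approximate demand queries, for every natural class of nonnegative objectives. For monotone submodular objectives, this gives a deterministic and purely multiplicative $(1-(1-1/n)^n)$-approximation.

Second, and mainly, we show that for general nonnegative submodular objectives the best ratio attainable in polynomial time with a value oracle is $\Theta(1/\log n)$. The impossibility holds already for two states. More precisely, if $r$ receivers disagree with the majority about the best action under the prior, the best ratio is $\Theta(1/\log(2+r/\log n))$, for every $r$. As a by-product, we settle the approximability of maximizing a nonnegative submodular function plus an arbitrary linear function when no loss is allowed on the linear term.
\end{abstract}

\section{Introduction}

In Bayesian persuasion \cite{KG}, a \emph{sender} who observes a random state of nature commits to a rule for disclosing information about it, in order to steer the decisions of \emph{receivers}. With many receivers, the sender decides both what each of them learns and how their signals are correlated. There are then exponentially many signal profiles, and the choice of a good rule is an algorithmic problem. This paper asks which properties of the sender's objective make that problem approximable.

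\subsection*{The Model and the Role of Monotonicity}

We work in the model of Arieli and Babichenko \cite{AB}, with many states as in Dughmi and Xu \cite{DX}. Each receiver takes action $0$ or $1$ and is unaffected by the choices of the others. The sender signals privately, and her payoff is a function of the state and of the set of receivers who take action $1$.

This function is usually assumed to be monotone. That excludes a sender who suffers when too many receivers act, and a sender who wants linked receivers to act differently, as with a cut function. Both are naturally modeled by non-monotone submodular functions. Such functions can be maximized to within a factor of two \cite{BFNS15}, so one might expect a constant factor for persuasion too. We show that none is possible, and identify the correct ratio.

\subsection*{Context: Persuasion and Regularized Submodular Maximization}

For two states and a monotone submodular objective, Babichenko and Barman \cite{BB} gave a $(1-1/e-\eps)$-approximation and proved that any constant above $1-1/e$ is NP-hard to attain. Dughmi and Xu \cite{DX} obtained $1-1/e$ for two states and $(1-1/e)\OPT-\eps$ for many states. They also proved that, for monotone objectives, \emph{exact} persuasion is equivalent to exactly maximizing the objective plus an additive function; their reduction from the former to the latter does not need monotonicity. Castiglioni et al.\ \cite{CMCG,CMG} extended the many-state guarantee to receivers with private types, again up to an additive error. Other work treats public signals \cite{Xu} and hierarchies of receivers \cite{Zab}. We know of no approximation guarantee for private persuasion with non-monotone submodular objectives.

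The related optimization problem is to find, for a nonnegative submodular $f$ and a linear $\ell$, a set $X$ with $f(X)+\ell(X)\ge \alpha f(O)+\beta\ell(O)$ for all $O$. This is called an $(\alpha,\beta)$-approximation. For monotone $f$ one can achieve $(1-1/e,1)$ \cite{SVW,HFWK}. For non-monotone $f$, a constant $\alpha$ is attainable with $\beta=1$ if all coefficients of $\ell$ have the same sign \cite{LYG,Qi}. For mixed signs, the guarantees of Bodek and Feldman \cite{BF} and of Qi \cite{Qi} have $\alpha\to0$ as $\beta\to1$, while their impossibility results exclude only particular constants. Qi rules out every constant at $\beta=1$ under an additional matroid constraint. To our knowledge the unconstrained case was open, and it is the case that persuasion requires.

\subsection*{Our Results and Techniques}

In Section~\ref{sec:eq}, we prove an approximation-preserving version of the equivalence in \cite{DX}, with no monotonicity in either direction. One direction runs the ellipsoid method with an approximate separation oracle. This is a familiar technique, used in mechanism design by \cite{CDW} and in persuasion by \cite{CMCG}; we check that it loses nothing. The other direction encodes prices in the receivers' payoffs, using cyclic shifts of the objective as states.

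In Section~\ref{sec:mon}, we combine the first direction with the distorted greedy algorithm of Harshaw et al.\ \cite{HFWK}. This short step gives a deterministic ratio $1-(1-1/n)^n>1-1/e$ for monotone submodular objectives, with no additive loss.

Sections~\ref{sec:alg} and \ref{sec:hard} contain our main result. Let $r\le n/2$ be the number of receivers in the minority when all act on the prior alone. For nonnegative submodular objectives given by a value oracle, the best ratio of a randomized polynomial-time algorithm is
\[
\Theta\left(\frac{1}{\log(2+r/\log n)}\right).
\]
In particular the ratio is $\Theta(1/\log n)$ in general, and it is constant exactly when $r=O(\log n)$. The algorithm uses a random chain of sets of doubling density to bound the objective from above by a concave function. Bounds obtained from random sets go back to Calinescu et al.\ \cite{CCPV} in the monotone case. What is new here is a chain that alternates between the two groups of receivers, which controls the complementarities between them. The impossibility result uses a hidden partition, as in \cite{FMV,Von}, but needs a new function whose gap grows logarithmically with the instance size. The same two arguments show that the best $\alpha$ in an $(\alpha,1)$-approximation is $\Theta(1/\log n)$. We do not determine the leading constants.

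\section{Preliminaries}

\subsection{Basic Setup}
There are $n\ge2$ receivers and a finite set $\Theta$ of states with a full-support prior $\lambda$. In state $\theta$, receiver $i$ gains $u_i(\theta)$, possibly negative, from taking action $1$ instead of action $0$. The sender gets $f_\theta(S)\ge0$ if $S$ is the set of receivers taking action $1$. Put $\bar u_i=\sum_\theta\lambda(\theta)u_i(\theta)$, and
\[
I_0=\{i:\bar u_i\le0\},\qquad I_1=\{i:\bar u_i>0\},\qquad r=\min(|I_0|,|I_1|).
\]
We call $r$ the \emph{disagreement} of the instance.

\subsection{Private Signaling Schemes}
By the revelation principle \cite{KG,AB}, we may assume that signals are action recommendations, which an indifferent receiver follows. A scheme $\varphi$ is thus a distribution $\varphi(\theta,\cdot)$ on subsets of $[n]$ for each $\theta$. Its marginals are $x_{\theta,i}=\sum_{S\ni i}\varphi(\theta,S)$. It is \emph{persuasive} if, for every $i$,
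\[
\sum_\theta\lambda(\theta)u_i(\theta)x_{\theta,i}\ge0\qquad\text{and}\qquad\sum_\theta\lambda(\theta)u_i(\theta)(1-x_{\theta,i})\le0 .
\]
Without monotonicity both constraints matter. The sender's problem is the case $w_i=u_i$, $b_i=\max(0,\bar u_i)$ of the following linear program, in which each $\varphi(\theta,\cdot)$ ranges over distributions.
\begin{equation}\label{lp}
\begin{array}{ll}
\text{maximize}&\sum_\theta\lambda(\theta)\sum_S\varphi(\theta,S)f_\theta(S)\\[2pt]
\text{subject to}&\sum_\theta\lambda(\theta)w_i(\theta)x_{\theta,i}\ge b_i\quad\text{for } i\in[n].
\end{array}
\end{equation}
We write $\OPT$ for the sender's optimal utility. A scheme is \emph{$\alpha$-approximate} if it is persuasive and has value at least $\alpha\OPT$. The \emph{honest scheme} recommends $\{i:u_i(\theta)\ge0\}$ in state $\theta$. It is always persuasive.

\subsection{Input Model}
The prior and the receivers' payoffs are explicit rationals. Each $f_\theta$ is given by a value oracle, whose answers are rationals of a known bounded bit length. This length counts toward the input size. To \emph{compute} a scheme is to list its support and probabilities. Randomized algorithms may toss coins of rational bias. Ratios $\alpha\in(0,1]$ are rationals of polynomial bit length and may depend on $n$.

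\subsection{Set Functions and Demand}
We write $a^+=\max(a,0)$, $a^-=\max(-a,0)$, $p(S)=\sum_{i\in S}p_i$ and $f(P\mid S)=f(S\cup P)-f(S)$. The function $f$ is submodular if $f(i\mid S)$ is non-increasing in $S\not\ni i$. Given prices $p\in\mathbb{Q}^n$ of any signs, $X$ is an \emph{$\alpha$-demand set} if
\[
f(X)-p(X)\ge\alpha f(O)-p(O)\qquad\text{for all }O\sse[n].
\]

\medskip\noindent{\bf Two-Sided Functions.} Let $A,B$ partition the ground set. Call $g$ \emph{two-sided} if each marginal $g(i\mid D)$, $i\notin D$, weakly decreases when other elements of the side of $i$ join $D$, and weakly increases when elements of the opposite side join $D$. This notion is symmetric in $A$ and $B$. Comparing marginals shows that $f$ is submodular if and only if $g(D)=f(B\sd D)$ is two-sided.

Suppose $p\ge0$ on $A$ and $p\le0$ on $B$, and put $c_i=|p_i|$. Then $p(B\sd D)=p(B)+c(D)$. Hence $B\sd D$ is an $\alpha$-demand set if and only if
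\begin{equation}\label{eq:dem}
g(D)-c(D)\ge\alpha g(O)-c(O)\qquad\text{for all }O.
\end{equation}

\medskip\noindent{\bf The Lov\'asz Extension.} For a set function $\phi$, let $\hat\phi(x)=\int_0^1\phi(\{i:x_i>\tau\})\,d\tau$. This agrees with $\phi$ on indicator vectors. If $\phi$ is submodular then $\hat\phi$ is convex, and the marginals of $\phi$ along a decreasing ordering of $x$ form a subgradient at $x$ \cite{Lov}. Jensen's inequality gives a standard consequence \cite{BFNS14}: if $\phi\ge0$ is submodular and a random set $R$ contains each element with probability at most $1/2$, then
\begin{equation}\label{eq:half}
\E\phi(R)\ge\phi(\emptyset)/2 .
\end{equation}

\section{Equivalence Between Approximate Signaling and Approximate Demand}\label{sec:eq}

\begin{theorem}\label{thm:eq}
Let $\F$ be a class of nonnegative set functions, not necessarily monotone.
\begin{enumerate}
\item[(a)] If $\alpha$-demand sets for $\F$ are computable in polynomial time, then so are $\alpha$-approximate schemes for objectives in $\F$.
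\item[(b)] Suppose that $\F$ contains the zero function and is closed under relabeling the receivers. If $\alpha$-approximate schemes for objectives in $\F$ are computable in polynomial time, then $(1-\eps)\alpha$-demand sets for $\F$ are computable in time polynomial in the input size and $1/\eps$.
\end{enumerate}
\end{theorem}

For monotone classes and $\alpha=1$, the converse in \cite{DX} needs neither the closure assumption nor the factor $1-\eps$. Part (b) instead covers all ratios and non-monotone classes. Part (a) is a special case of the following lemma.

\begin{lemma}\label{lem:ell}
Suppose the honest scheme is feasible for LP~\eqref{lp}. Given $\alpha$-demand sets for each $f_\theta$ at prices of the form $p_i=-\mu_iw_i(\theta)$ with $\mu\ge0$, one can compute in polynomial time a feasible solution whose value is at least $\alpha$ times the optimum.
\end{lemma}
\begin{proof}
Let $Z^*$ be the optimum. The dual minimizes $\sum_\theta y_\theta-b\cdot\mu$ subject to $\mu\ge0$ and
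\begin{equation}\label{eq:dual}
y_\theta\ge\lambda(\theta)\Big(f_\theta(S)+\sum_{i\in S}\mu_iw_i(\theta)\Big)\qquad\text{for all }\theta,S.
\end{equation}
We maintain a list of pairs $(\theta,S)$, initially the support of the honest scheme. Let $Z\ge0$ be the optimum of LP~\eqref{lp} restricted to the list.

Given a number $v$, add the constraint $\sum_\theta y_\theta-b\cdot\mu\le v$ to the dual and test feasibility by the ellipsoid method \cite[Theorem 6.4.1]{GLS}. At a query point, first check this constraint and $\mu\ge0$. Then, for each $\theta$, check \eqref{eq:dual} for an $\alpha$-demand set at prices $-\mu_iw_i(\theta)$, and add that pair to the list. Return a violated constraint if one is found, and halt otherwise. A point output by the method is treated as one more query.

If we halt at a query point, that point satisfies all of \eqref{eq:dual} with $\alpha f_\theta$ in place of $f_\theta$. Weak duality then gives $v\ge\alpha Z^*$. Otherwise, all our answers were valid separation answers for the system of returned constraints, and any point output violates that system. The system is therefore infeasible, and strong duality for the restricted LP gives $Z>v$.

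Binary search on $v$ thus achieves $Z>\alpha Z^*-4^{-\Delta}$ for any polynomial $\Delta$. Both LPs have optimal vertices with at most $n+|\Theta|$ nonzero variables. So we can fix in advance a polynomial $\Delta$ such that $Z$ and $\alpha Z^*$ have denominators at most $2^\Delta$. Then $Z\ge\alpha Z^*$, and we output an optimal solution of the restricted LP.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}(b)]
Fix $f\in\F$ and prices $p$. Let $B=\{i:p_i<0\}$, $A=[n]\setminus B$ and $c_i=|p_i|$. Let $\Pi$ be the permutation group generated by a cyclic shift of $A$ and a cyclic shift of $B$, so that $|\Pi|\le n^2$. Given budgets $C_A,C_B\ge0$, we build an instance with equally likely states $\theta_*$ and $\theta_\pi$, $\pi\in\Pi$. The objectives are $f_{\theta_*}=0$ and $f_{\theta_\pi}(S)=f(\pi^{-1}S)$. The payoffs are
\[
\begin{array}{lll}
u_i(\theta_\pi)=-c_{\pi^{-1}i},&u_i(\theta_*)=|\Pi|C_A/|A|&\text{for }i\in A,\\[2pt]
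u_i(\theta_\pi)=c_{\pi^{-1}i},&u_i(\theta_*)=-|\Pi|C_B/|B|&\text{for }i\in B.
\end{array}
\]
With $\pi$ uniform in $\Pi$, every persuasive scheme satisfies
\begin{equation}\label{eq:bud}
\E_\pi\big[c_{\pi^{-1}i}\,x_{\theta_\pi,i}\big]\le\frac{C_A}{|A|}\quad(i\in A),\qquad
\E_\pi\big[c_{\pi^{-1}i}\,(1-x_{\theta_\pi,i})\big]\le\frac{C_B}{|B|}\quad(i\in B).
\end{equation}
Conversely, a scheme that satisfies \eqref{eq:bud} and recommends $A$ in state $\theta_*$ is persuasive.

Draw $\pi$ uniformly, draw $S\sim\varphi(\theta_\pi,\cdot)$, and let $X=\pi^{-1}S$. The value of $\varphi$ is $\gamma\E f(X)$, where $\gamma=|\Pi|/(|\Pi|+1)$. Summing \eqref{eq:bud} over $i$ gives $\E c(X\sd B)\le C_A+C_B$.

We try all budgets in $\{0\}\cup\{c_i(1+\eps)^j: i\in[n],\ j\ge0,\ (1+\eps)^j\le n\}$. For any set $O$, some pair satisfies
\[
C_A\le c(O\cap A)\le(1+\eps)C_A,\qquad C_B\le c(B\setminus O)\le(1+\eps)C_B .
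\]
For this pair, consider recommending $\pi O$ in state $\theta_\pi$ with probability $1/(1+\eps)$, and $B$ otherwise. This satisfies \eqref{eq:bud}, because $\pi^{-1}i$ is uniform on the side of $i$. Hence $\OPT\ge\gamma(1-\eps)f(O)$. An $\alpha$-approximate scheme therefore has $\E f(X)\ge(1-\eps)\alpha f(O)$ and $\E c(X\sd B)\le c(O\sd B)$. The latter says that $\E p(X)\le p(O)$. So among the sets $X$ obtained from all the supports, one maximizing $f(X)-p(X)$ is a $(1-\eps)\alpha$-demand set.
\end{proof}

\section{Private Signaling with Monotone Submodular Objectives}\label{sec:mon}

\begin{theorem}\label{thm:mon}
For nonnegative monotone submodular objectives and any number of states, a deterministic polynomial-time algorithm computes a persuasive scheme of value at least $\big(1-(1-1/n)^n\big)\OPT$.
\end{theorem}

By \cite{BB}, no constant above $1-1/e$ is attainable unless $\mathrm{P}=\mathrm{NP}$.

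\begin{proof}
By Theorem~\ref{thm:eq}(a) it suffices to find demand sets with this ratio. We use the distorted greedy algorithm of \cite{HFWK}, started from $S_0=\{i:p_i<0\}$, and repeat its analysis for completeness. Let $\rho_t=(1-1/n)^{n-t}$. For $t=0,\dots,n-1$, obtain $S_{t+1}$ from $S_t$ by adding an element $i\notin S_t$ that maximizes $\rho_{t+1}f(i\mid S_t)-p_i$, provided this quantity is positive. Let $\Phi_t=\rho_tf(S_t)-p(S_t)$. Since $\rho_{t+1}-\rho_t=\rho_{t+1}/n$, for every $O$ we have
\[
\Phi_{t+1}-\Phi_t\ \ge\ \frac{\rho_{t+1}}{n}f(S_t)+\frac1n\sum_{i\in O\setminus S_t}\big(\rho_{t+1}f(i\mid S_t)-p_i\big)\ \ge\ (\rho_{t+1}-\rho_t)f(O)-\frac{p(O\setminus S_0)}{n}.
\]
Sum over $t$ and use $\Phi_0\ge-p(S_0)\ge-p(O\cap S_0)$. This gives $f(S_n)-p(S_n)\ge(1-\rho_0)f(O)-p(O)$.
\end{proof}

\section{Private Signaling with General Submodular Objectives}\label{sec:alg}

\begin{theorem}\label{thm:alg}
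Consider nonnegative submodular objectives, any number of states, and disagreement $r$. A randomized algorithm always outputs a persuasive scheme, and with probability at least $1-\delta$ its value is $\Omega\big(\OPT/\log(2+r/\log n)\big)$. The running time is polynomial in the input size and $\log(1/\delta)$.
\end{theorem}

The main work is the following demand algorithm.

\begin{lemma}\label{lem:dem}
Let $g\ge0$ be two-sided on $A\cup B=[n]$ with $|B|=r$, and let $c\ge0$. For some $\alpha=\Omega(1/\log(2+r/\log n))$ depending only on $n$ and $r$, a set $D$ satisfying \eqref{eq:dem} can be found with probability at least $1-\delta$, in time polynomial in the input size and $\log(1/\delta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first relax the problem so that the sign of each price does not depend on the state. Let $U_i^\pm=\sum_\theta\lambda(\theta)u_i(\theta)^\pm$, so that $\bar u_i=U_i^+-U_i^-$. Consider LP~\eqref{lp} with the constraints
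\[
-\sum_\theta\lambda(\theta)u_i(\theta)^-x_{\theta,i}\ge-U_i^+\quad(i\in I_0),\qquad
\sum_\theta\lambda(\theta)u_i(\theta)^+x_{\theta,i}\ge\bar u_i\quad(i\in I_1).
\]
Every persuasive scheme satisfies them. The prices in Lemma~\ref{lem:ell} are now nonnegative on $I_0$ and nonpositive on $I_1$. Apply Lemma~\ref{lem:dem} to $g(D)=f_\theta(I_1\sd D)$, with the smaller of $I_0,I_1$ as $B$, and take a union bound over the polynomially many calls. We obtain a feasible solution, whose value is at least $\alpha\OPT$ with probability at least $1-\delta$.

For this solution, $\sum_\theta\lambda(\theta)u_i(\theta)x_{\theta,i}$ is at least $-U_i^+$ if $i\in I_0$, and at least $\bar u_i-U_i^-$ if $i\in I_1$. For the honest scheme the same sum equals $U_i^+=\bar u_i+U_i^-$. So the equal mixture of the two has sum at least $\max(0,\bar u_i)$ for all $i$, and is persuasive. Since $f_\theta\ge0$, mixing loses at most half the value.
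\end{proof}

We turn to Lemma~\ref{lem:dem}. Adding a dummy element of cost zero if necessary, assume $r\ge1$. Put $L=\lceil\log_2(n+1)\rceil$. Let $d=r$ if $r\le L$, and $d=\lceil L^2/r\rceil$ otherwise. Then $1\le d\le r$ and $r/d\le\max(1,(r/L)^2)$. Define
\[
J=\lceil\log_2(4r/d)\rceil=O\big(\log(2+r/\log n)\big),\qquad\Lambda=6J+25,\qquad m_j=2^j/4\quad(0\le j\le J).
\]
We will prove the lemma with $\alpha=1/(32\Lambda)$.

\medskip\noindent{\bf Guessing.} Fix the set $O$ with which we want to compete. We guess the largest cost $\kappa$ in $O$ (zero if $O=\emptyset$), and the set $H$ of the $d$ most expensive elements of $O\cap B$ (all of them if there are fewer). There are polynomially many guesses. Indeed, if $r\le L$ there are at most $2^L$ choices of $H$. If $\rho=r/L>1$, there are at most $(er/d)^d\le er(e\rho^2)^{L/\rho}\le er\,e^{2L}$.

Let $B'=\{i\in B\setminus H:c_i\le\min_{j\in H}c_j\}$ if $|H|=d$, and $B'=\emptyset$ otherwise. Restrict the ground set to $N=\{i\in A:c_i\le\kappa\}\cup H\cup B'$. Define $z\in[0,1]^N$ to be $0$ on $A$, $1$ on $H$ and $d/r$ on $B'$. Then $m_Jz_i\ge1$ for all $i\in N\cap B$. For the correct guess, $c(B')\le r\,c(H)/d$, and so
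\begin{equation}\label{eq:guess}
O\sse N,\qquad\max_{i\in N}c_i\le\kappa\le c(O),\qquad c\cdot z\le2c(O).
\end{equation}

\medskip\noindent{\bf The Chain.} Given $x\in[0,1]^N$, draw independent uniform $\zeta_i\in[0,1]$ and let
\[
D_j=\{i\in N:\zeta_i\le m_j(x_i+z_i)\},\qquad E_{2j}=D_j,\qquad E_{2j+1}=(D_{j+1}\cap A)\cup(D_j\cap B).
\]
This defines a chain $E_0\sse\dots\sse E_{2J}$. Let $Y_\ell=N\cap A$ for even $\ell$, and $Y_\ell=N\cap B$ for odd $\ell$. The step from $E_\ell$ to $E_{\ell+1}$ adds only elements of $Y_\ell$. The function $\phi_\ell(P)=g(P\mid E_{\ell+1})$ is submodular on subsets of $Y_\ell$. Hence
\[
R(\xi)=g(E_0)+\sum_{\ell=0}^{2J}\sum_{i\in Y_\ell}\xi_i\,g(i\mid E_\ell)^+-\sum_{\ell=0}^{2J-1}\hat\phi_\ell(\xi|_{Y_\ell})
\]
is a concave function of $\xi\in[0,1]^N$. The next lemma says that $R$ dominates $g/4$ in expectation, yet is small at $x$ unless the chain contains a profitable set. We prove it at the end of the section.

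\begin{lemma}\label{lem:chain}
For every $x\in[0,1]^N$:
\begin{enumerate}
\item[(a)] $\E R(\mathbf 1_O)\ge g(O)/4$ for every $O\sse N$;
\item[(b)] $\E R(x)\le\Lambda(\E V+c\cdot x+c\cdot z)$ for every random variable $V\ge0$ with $V\ge\max_\ell\big(g(E_\ell)-c(E_\ell)\big)$.
\end{enumerate}
\end{lemma}

Algorithm~\ref{alg} searches for a useful $x$ by online gradient ascent \cite{Zin}.

\begin{algorithm}[ht]
\caption{Demand Algorithm for One Guess $(\kappa,H)$}\label{alg}
\begin{algorithmic}[1]
\STATE Evaluate $g$ on all subsets of $N$ of size at most $2$. Let $M_0$ be the largest value, and $M=n^2(M_0+\kappa)$. If $M=0$, return $\emptyset$.
\STATE Set $T=36n^6$, $\eta=1/(2\Lambda M\sqrt T)$ and $x^1=0$.
\FOR{$t=1,\dots,T$}
\STATE Sample a chain from $x^t$, and let $R_t$ be its function $R$.
\STATE Compute a supergradient $\nabla_t$ of $\psi_t(\xi)=R_t(\xi)-\Lambda\,c\cdot\xi$ at $x^t$.
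\STATE Let $x^{t+1}$ be the projection of $x^t+\eta\nabla_t$ onto $[0,1]^N$.
\ENDFOR
\STATE Among all sets evaluated, return a set $D$ maximizing $g(D)-c(D)$.
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{cl:run}
For the correct guess, the value $V=g(D)-c(D)$ of the output satisfies $\E V+c(O)\ge g(O)/(16\Lambda)$. Moreover, $V+c(O)\ge g(O)/(32\Lambda)$ with probability at least $1/(8n^2)$.
\end{claim}
\begin{proof}
Let $V_0$ be the maximum of $g-c$ over subsets of $N$ of size at most $2$. It is deterministic, and $V\ge V_0\ge g(\emptyset)\ge0$. A nonnegative submodular function is subadditive. Applying this to each side in turn gives $g\le n^2M_0\le M$ on all subsets of $N$. The claim is thus trivial if $M=0$. Also $M_0\le V_0+2\kappa$, so $M\le3n^2(V_0+c(O))$.

Each coordinate of $\nabla_t$ is a signed sum of at most $2J+1$ marginals of $g$ and the term $\Lambda c_i$. Its absolute value is therefore at most $2\Lambda M$. Concavity and the non-expansiveness of projection give, for every $\xi\in[0,1]^N$,
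\[
\psi_t(\xi)-\psi_t(x^t)\le\nabla_t\cdot(\xi-x^t)\le\frac{\|\xi-x^t\|^2-\|\xi-x^{t+1}\|^2}{2\eta}+\frac\eta2\|\nabla_t\|^2 .
\]
Taking $\xi=\mathbf 1_O$ and averaging over $t$,
\[
\frac1T\sum_t\big(\psi_t(\mathbf 1_O)-\psi_t(x^t)\big)\le\frac{2n\Lambda M}{\sqrt T}=\frac{\Lambda M}{3n^2}\le\Lambda\big(V_0+c(O)\big).
\]
Apply Lemma~\ref{lem:chain} conditionally on the rounds before $t$, and take expectations. With \eqref{eq:guess}, this gives
\[
\E\psi_t(\mathbf 1_O)\ge g(O)/4-\Lambda c(O),\qquad \E\psi_t(x^t)\le\Lambda\big(\E V+2c(O)\big).
\]
Hence $g(O)/4\le\Lambda(2\E V+4c(O))$, which proves the first assertion.

Let $K=V+c(O)\ge0$. Always $K\le M+c(O)\le4n^2(V_0+c(O))\le4n^2\E K$. It follows that $\Pr[K\ge\frac12\E K]\ge1/(8n^2)$.
\end{proof}

To prove Lemma~\ref{lem:dem}, run Algorithm~\ref{alg} $\lceil8n^2\ln(1/\delta)\rceil$ times for each guess and keep the best set. Then apply Claim~\ref{cl:run} to a set $O$ maximizing $g(O)/(32\Lambda)-c(O)$.

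\subsection*{Proof of Lemma~\ref{lem:chain}}

\noindent{\bf Part (a): Telescoping Along the Chain.} Write $O_\ell=O\cap Y_\ell$ and let $\ell<2J$. The elements of $E_{\ell+1}\setminus E_\ell$ lie on the side opposite to $O\setminus Y_\ell$, so they can only raise the marginal value of that set. Therefore
\begin{align*}
g(O\mid E_\ell)&=g(O_\ell\mid E_\ell)+g(O\setminus Y_\ell\mid E_\ell\cup O_\ell)\\
&\le g(O_\ell\mid E_\ell)+g(O\setminus Y_\ell\mid E_{\ell+1}\cup O_\ell)\\
&=g(O_\ell\mid E_\ell)-\phi_\ell(O_\ell)+g(O\mid E_{\ell+1}).
\end{align*}
The last set $E_{2J}$ contains $N\cap B$, so $g(O\mid E_{2J})=g(O_{2J}\mid E_{2J})$. Submodularity within a side gives $g(O_\ell\mid E_\ell)\le\sum_{i\in O_\ell}g(i\mid E_\ell)^+$ for all $\ell\le2J$. Summing over the chain,
\[
g(E_0\cup O)=g(E_0)+g(O\mid E_0)\le R(\mathbf 1_O).
\]
The set $E_0$ contains each element independently with probability $(x_i+z_i)/4\le1/2$. Applying \eqref{eq:half} to each side in turn gives $\E g(E_0\cup O)\ge g(O)/4$.

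\medskip\noindent{\bf Part (b): Charging to the Values of the Chain.} Let $j=\lfloor\ell/2\rfloor$. We bound the two kinds of terms in $R(x)$ separately.

The set $E_\ell$ has independent elements, and contains $i\in Y_\ell$ with probability $\rho_i=\min(1,m_j(x_i+z_i))$. Note that $x_i(1-\rho_i)\le\rho_i/m_j$, and that $g(i\mid E_\ell)=0$ when $i\in E_\ell$. Hence
\begin{align*}
\E\sum_{i\in Y_\ell}x_i\,g(i\mid E_\ell)^+&=\sum_{i\in Y_\ell}x_i(1-\rho_i)\E g(i\mid E_\ell\setminus i)^+\\
&\le\frac1{m_j}\E\sum_{i\in Y_\ell\cap E_\ell}g(i\mid E_\ell\setminus i)^+\ \le\ \frac{\E g(E_\ell)}{m_j}.
\end{align*}
For the last step, let $P\sse Y_\ell\cap E_\ell$ consist of the elements whose term is positive. By submodularity within $Y_\ell$, these terms sum to at most $g(E_\ell)-g(E_\ell\setminus P)\le g(E_\ell)$.

Next let $\ell<2J$. For $\tau\ge1/m_{j+1}$, the level set $\{i\in Y_\ell:x_i>\tau\}$ lies inside $E_{\ell+1}$, so $\phi_\ell$ vanishes on it. On every other level set, $\phi_\ell\ge-g(E_{\ell+1})$. Thus
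\[
-\hat\phi_\ell(x|_{Y_\ell})\le\frac{g(E_{\ell+1})}{2m_j}.
\]

Put $C=c\cdot(x+z)$. We have $g(E_\ell)\le V+c(E_\ell)$ for every $\ell$, and $\E c(D_j)\le m_jC$. For $\ell<2J$, both $E_\ell$ and $E_{\ell+1}$ lie in $D_{j+1}$. So the two terms with index $\ell$ contribute at most $\frac{3}{2m_j}(\E V+2m_jC)$ in expectation. The term with $\ell=2J$ contributes at most $\E V/m_J+C$, and $g(E_0)$ contributes at most $\E V+C/4$. Since $\sum_j1/m_j\le8$,
\[
\E R(x)\le25\E V+(6J+2)C\le\Lambda(\E V+C).\tag*{$\square$}
\]

\section{Hardness of Non-Monotone Persuasion}\label{sec:hard}

We now show that Theorem~\ref{thm:alg} is optimal up to a constant factor for all $n$ and $r$. The argument is information-theoretic. We count each set in the support of the output as a query.

\begin{theorem}\label{thm:hard}
Let $q\ge8$, $h\ge1$, $r\ge q^2h$ and $n\ge2r$ be integers. There is a distribution over instances with $n$ receivers, disagreement $r$, two states, and a state-independent nonnegative submodular objective, with the following properties. Always $\OPT\ge\frac12\ln q$. Yet a randomized algorithm making at most $Q$ value queries outputs a persuasive scheme of value above $23$ with probability at most $2Qq^2e^{-h/(6q)}$.
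\end{theorem}

\begin{corollary}\label{cor:hard}
For each constant $K$, an algorithm that makes at most $n^K$ queries and succeeds with constant probability has ratio $O(1/\log(2+r/\log n))$. For each constant $\gamma\in(0,1)$ and $r=\lfloor n/2\rfloor$, the ratio is $O(1/\log n)$ even with $\exp(n^{1-\gamma})$ queries.
\end{corollary}
\begin{proof}
Let $\nu=\lceil6\ln(Qn^2)\rceil$, $q=\lfloor(r/\nu)^{1/3}\rfloor$ and $h=q\nu$. If $q\ge8$, the probability of exceeding the ratio $46/\ln q$ is at most $1/n$. For $Q=n^K$ we have $\nu=O(\log n)$; if $q<8$ then $r=O(\log n)$ and there is nothing to prove. In the second case $q=\Theta(n^{\gamma/3})$.
\end{proof}

The hard objective hides $k=q^2$ matched pairs of classes of receivers. It rewards deviations from the prior actions that fall in a matched pair, with a weight that is logarithmically large when the total deviation is small. A second term, only linear in the total deviation, restores submodularity.

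Put $\eps=1/q$ and $U=q/2$. For $\xi,\xi'\in[0,1]$ and $u>0$, define
\[
\omega(\xi,\xi')=\xi\xi'+\eps^2-(\eps-\xi)^+(\eps-\xi')^+,\qquad
W(u)=\begin{cases}\ln(U/u)-1+u/U&\text{if }u\le U,\\0&\text{if }u\ge U.\end{cases}
\]
For $a,b\in[0,1]^k$, let $s=\sum_ja_j$, $t=\sum_jb_j$, $\sigma=1+s$, $\tau=1+t$, $u=\sigma+\tau$, and
\[
Z=\sum_{j=1}^k\omega(a_j,b_j),\qquad G(a,b)=8\sqrt{\sigma\tau}+W(u)\,Z .
\]

\begin{lemma}\label{lem:G}
The function $G$ is symmetric in $a$ and $b$, and has the following properties.
\begin{enumerate}
\item[(a)] The right partial derivative of $G$ in $a_j$ is non-increasing in every $a_l$ and non-decreasing in every $b_l$.
\item[(b)] If $u\ge U$, or if all $a_j,b_j\le\eps$, then $G$ equals $G_0(s,t):=8\sqrt{\sigma\tau}+\eps W(u)(s+t)$. Moreover $G_0(s,t)\le8+5(s+t)$.
\item[(c)] $0\le G\le4q^3$, and $G(e_j,e_j)\ge\ln q+1$ for each unit vector $e_j$.
\end{enumerate}
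\end{lemma}
\begin{proof}
The function $W$ is nonnegative and continuously differentiable. It satisfies $-1/u\le W'\le0$, and $W''=1/u^2$ for $u<U$. In particular $W(u)\le\ln q\le q$ for $u\ge2$.

The right derivative $\omega_1$ of $\omega$ in its first argument is $\max(\xi',\eps)$ if $\xi<\eps$, and $\xi'$ otherwise. So $\omega_1\in[0,1]$. It is constant in $\xi$ apart from a possible downward jump at $\eps$, and it is continuous and non-decreasing in $\xi'$. The symmetric statements hold for $\omega_2$. Since $\omega(0,0)=0$, we have $\omega\ge0$. With $\xi_0=\min(\xi,\eps)$ and $\xi_0'=\min(\xi',\eps)$, we can also write
\[
\omega(\xi,\xi')=\xi\xi'-\xi_0\xi_0'+\eps(\xi_0+\xi_0').
\]
Thus $\omega=\eps(\xi+\xi')$ on $[0,\eps]^2$, and in general $Z\le\min(s,t)+\eps(s+t)$.

This gives the identity in (b), and the bound follows from $8\sqrt{\sigma\tau}\le4u$ and $\eps W\le1$. For (c), note that $8\sqrt{\sigma\tau}\le16k\le2q^3$ and $WZ\le2qk=2q^3$. Also $G(e_j,e_j)\ge16+W(4)\ge15+\ln(q/8)$.

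For (a), we first observe that
\begin{equation}\label{eq:Z}
Z\le2\sqrt{\sigma\tau}\qquad\text{whenever }u\le U.
\end{equation}
Indeed $\min(s,t)\le\sqrt{\sigma\tau}$ and $\eps(s+t)\le\eps U<1\le\sqrt{\sigma\tau}$. The right derivative in question is
\[
G_j=4\sqrt{\tau/\sigma}+W'(u)Z+W(u)\,\omega_1(a_j,b_j).
\]
Along any line parallel to a coordinate axis, $G_j$ is piecewise continuously differentiable. Its only possible discontinuity is a downward jump when $a_j$ increases through $\eps$. On each piece, \eqref{eq:Z} and $\sigma\le u$ give
\[
\frac{\partial G_j}{\partial a_l}=-\frac{2\sqrt{\sigma\tau}}{\sigma^2}+W''Z+W'\big(\omega_1(a_l,b_l)+\omega_1(a_j,b_j)\big)\le0 .
\]
Since $\omega_1$ is non-decreasing in its second argument and $\sqrt{\sigma\tau}\le u/2$, on each piece we also have
\[
\frac{\partial G_j}{\partial b_l}\ge\frac{2}{\sqrt{\sigma\tau}}+W''Z+W'\big(\omega_2(a_l,b_l)+\omega_1(a_j,b_j)\big)\ge\frac4u-\frac2u>0 .\qedhere
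\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
{\bf The Objective.} Fix disjoint sets $A,B$ of $kh$ receivers each. Partition them uniformly at random into classes $A_1,\dots,A_k$ and $B_1,\dots,B_k$ of size $h$. For $X\sse[n]$, let
\[
a_j=|A_j\cap X|/h,\qquad b_j=|B_j\setminus X|/h,\qquad F(X)=G(a,b).
\]
Each marginal of $D\mapsto F(B\sd D)$ at an element of $A\cup B$ is the integral of a partial derivative of $G$ over an interval of length $1/h$. By Lemma~\ref{lem:G}(a) this function is two-sided, so $F$ is submodular. To obtain rational values, let
\[
f(X)=\frac{\lfloor n^2F(X)\rfloor+|X|(n-|X|)}{n^2}.
\]
Rounding changes a second difference of $n^2F$ by less than $2$, and the quadratic term lowers it by exactly $2$. So $f$ is nonnegative and submodular, and $|f-F|\le1/4$. We use $f$ in both states.

\medskip\noindent{\bf The Receivers.} Let $\lambda(\theta_1)=q^{-3}$ and $\lambda(\theta_0)=1-q^{-3}$. For $i\in A$, choose payoffs with $\lambda(\theta_0)u_i(\theta_0)=-k$ and $\lambda(\theta_1)u_i(\theta_1)=1$. For $i\in B$, use the negatives of these payoffs. Give the remaining receivers constant payoffs $\pm1$, chosen so that $|I_1|=r$.

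Persuasiveness forces $x_{\theta_0,i}\le1/k$ for $i\in A$, and $1-x_{\theta_0,i}\le1/k$ for $i\in B$. So in state $\theta_0$, every persuasive scheme has
\begin{equation}\label{eq:st}
\E[s+t]\le2 .
\end{equation}
On the other hand, consider recommending $A_j\cup(B\setminus B_j)$ for a uniform $j$ in state $\theta_0$, and $A$ in state $\theta_1$, while the remaining receivers are told their preferred actions. For $i\in A$ the sum $\sum_\theta\lambda(\theta)u_i(\theta)x_{\theta,i}$ equals $0$, and for $i\in B$ it equals $k-1=\bar u_i$. So this scheme is persuasive, and Lemma~\ref{lem:G}(c) gives $\OPT\ge\frac12\ln q$.

\medskip\noindent{\bf The Partition Stays Hidden.} Call $X$ \emph{typical} if it satisfies the hypothesis of Lemma~\ref{lem:G}(b). The numbers $s$ and $t$ depend on $X$ but not on the partition. A fixed $X$ with $u\ge U$ is always typical. If $u<U$, each of the $2k$ counts $ha_j$, $hb_j$ is hypergeometric with mean less than $hU/k=h/(2q)$. The Chernoff bound applies to sampling without replacement \cite{Hoe}, so each count exceeds $h/q$ with probability at most $e^{-h/(6q)}$. Thus $X$ is atypical with probability at most $2ke^{-h/(6q)}$.

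Define $f_0$ from $G_0$ as $f$ was defined from $G$. It does not depend on the partition, and it agrees with $f$ on typical sets. Fix the algorithm's coins and run it with the oracle $f_0$ for at most $Q$ queries. The queried sets are independent of the partition. Except with probability $2Qke^{-h/(6q)}$ they are all typical, and then the run with the oracle $f$ is identical. In that event the output is supported on typical sets. If it is persuasive, Lemma~\ref{lem:G} and \eqref{eq:st} bound its value by
\[
(8+5\cdot2)+q^{-3}\cdot4q^3+\tfrac14\le23 .\qedhere
\]
\end{proof}

We close with the consequence for the problem of \cite{BF,Qi}, where guarantees are stated in expectation.

\begin{corollary}
For nonnegative submodular $f$ and arbitrary linear $\ell$ on $n$ elements, the largest $\alpha$ for which a polynomial-time value-oracle algorithm guarantees
\[
\E\big[f(X)+\ell(X)\big]\ge\max_O\big(\alpha f(O)+\ell(O)\big)
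\]
is $\Theta(1/\log n)$.
\end{corollary}
\begin{proof}
For the algorithm, take $p=-\ell$ and use the first assertion of Claim~\ref{cl:run}, returning the best set over all guesses. For the impossibility, take $f$ as above, with $r=\lfloor n/2\rfloor$ and the parameters in the proof of Corollary~\ref{cor:hard}, so that $\ln q=\Theta(\log n)$. Let $\ell_i=-5/h$ on $A$, $\ell_i=5/h$ on $B$, and $\ell_i=0$ elsewhere. Then $\ell(X)=\ell(B)-5(s+t)$. The output is typical except with probability $1/n$. On typical sets $f-5(s+t)\le9$, and always $f\le5q^3\le5n$. Hence $\E[f(X)+\ell(X)]\le\ell(B)+14$. But $O=A_1\cup(B\setminus B_1)$ has $\alpha f(O)+\ell(O)\ge\ell(B)+\alpha\ln q-10$. So $\alpha\le24/\ln q$.
\end{proof}

\end{document}
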